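# A short proof of Ma's fluctuation limit theorem for branching processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma (2009) proved that the fluctuations of nearly critical Galton–Watson processes with immigration, possibly of infinite variance, converge to an Ornstein–Uhlenbeck type process with positive jumps. We give a short proof of the full theorem. The fluctuation process solves a linear equation driven by two independent random walks, one of them run on a random clock. A first-moment bound shows that the clock is asymptotically deterministic, and the continuous mapping theorem finishes the proof.

## 1. The theorem

For each $n$, let $y_n(0)=0$ and
$$y_n(k)=\sum_{j=1}^{y_n(k-1)}\xi_n(k,j)+\eta_n(k),\qquad k\ge1. \tag{1}$$
The variables $\xi_n(k,j)$ and $\eta_n(k)$ are independent and take values in $\{0,1,2,\dots\}$. The $\xi_n(k,j)$ have generating function $g_n$ and finite mean $m_n$. The $\eta_n(k)$ have generating function $h_n$ and finite mean $\omega_n$. Given constants $c_n>0$, put
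$$Y_n(t)=y_n(\lfloor nt\rfloor),\qquad Z_n(t)=\frac{Y_n(t)-\mathbf EY_n(t)}{c_n},$$
and, for $0\le\lambda\le c_n$,
$$G_n(\lambda)=n^2\Big[1-\frac{m_n\lambda}{c_n}-g_n\Big(1-\frac\lambda{c_n}\Big)\Big],\qquad 
H_n(\lambda)=n\Big[1-\frac{\omega_n\lambda}{c_n}-h_n\Big(1-\frac\lambda{c_n}\Big)\Big].$$
The hypotheses are:

- **(C)** $n/c_n\to\infty$ and $n/c_n^2\to\gamma_0\in[0,\infty)$. In particular $c_n\to\infty$.
- **(D1)** $a_n:=n(m_n-1)\to a\in\mathbb R$.
- **(D2)** $G_n$ converges pointwise on $[0,\infty)$ to a continuous function $G$.
- **(E1)** $\omega_n\to\omega\in[0,\infty)$.
- **(E2)** $H_n$ converges pointwise on $[0,\infty)$ to a continuous function $H$.

Ma also assumes that $G_n$ and $H_n$ are uniformly Lipschitz on bounded intervals. This is automatic by concavity, and we do not use it.

Let $D=D([0,\infty),\mathbb R)$ carry the Skorokhod $J_1$ topology. Write $\Rightarrow$ for convergence in law and $\|x\|_T=\sup_{t\le T}|x(t)|$. Call a measure $\pi$ on $(0,\infty)$ *admissible* if $\int(u\wedge u^2)\,\pi(du)<\infty$, and in that case put
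$$I_\pi(\lambda)=\int_0^\infty(e^{-\lambda u}-1+\lambda u)\,\pi(du).$$

**Theorem** (Ma [9, Lemmas 2.3, 2.4 and Theorem 2.2]). *Assume* (C), (D1), (D2), (E1) *and* (E2).

**(a)** *There are $\beta_1,\beta_2\in\mathbb R$, $\sigma_1,\sigma_2\ge0$ and admissible measures $\mu,\nu$ such that*
$$G(\lambda)=\beta_1\lambda-\sigma_1\lambda^2-I_\mu(\lambda),\qquad H(\lambda)=\beta_2\lambda-\sigma_2\lambda^2-I_\nu(\lambda).$$
*The numbers $v_1=2\sigma_1-a\gamma_0$ and $v_2=2\sigma_2+\omega(1-\omega)\gamma_0$ are nonnegative.*

**(b)** *Let $\phi(t)=\omega\int_0^te^{as}ds$ and $\varrho=v_1\phi+v_2$. Let $B$ be a Brownian motion, and let $N_0,N_1$ be Poisson random measures on $(0,\infty)^2$ and $(0,\infty)^3$ with intensities $ds\,\nu(du)$ and $ds\,\mu(du)\,d\zeta$, all three independent. Then $Z_n\Rightarrow Z$ in $D$, where $Z$ is the unique solution of*
$$\begin{aligned}
Z(t)={}&\int_0^t\big(\beta_2+\beta_1\phi(s)+aZ(s)\big)\,ds+\int_0^t\sqrt{\varrho(s)}\,dB(s)\\
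&+\int_0^t\!\int_0^\infty u\,\tilde N_0(ds,du)+\int_0^t\!\int_0^\infty\!\int_0^{\phi(s)}u\,\tilde N_1(ds,du,d\zeta).
\end{aligned}\tag{2}$$
*Here a tilde denotes compensation.*

### Previous work

Ispány, Pap and van Zuijlen [6] proved the Gaussian case with $c_n=\sqrt n$ under finite-variance and Lindeberg conditions. Li [8] had earlier obtained Ornstein–Uhlenbeck type limits under conditions similar to those above. The recent theorems of Barczy and Bezdány [2, 3] concern uncentred processes with finite offspring variance.

The only proof of the full theorem that I know is Ma's. It has five stages:

1. Limits of truncated moments are obtained by adapting an earlier argument of Li and Ma ([9], Lemmas 2.3 and 4.1).
2. Truncation and Doob's inequality give maximal moment bounds (Lemma 4.2).
3. Estimates at stopping times give tightness of $Z_n$ (Lemma 4.3).
4. Every limit point is shown to solve a martingale problem, by localization and expansion of the discrete generator (Lemma 4.4).
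5. Semimartingale representation theorems on an enlarged probability space give (2) (Lemma 4.5), and pathwise uniqueness concludes.

### What is new

The contribution is the proof. Stage 1 is replaced by one Laplace transform computation, which treats offspring and immigration together. Stages 2–5 are replaced by the pathwise identity (6) below, the inequalities of Markov and Gronwall, and the continuous mapping theorem. The proof needs no truncation, generator, martingale problem or martingale representation, and it quotes no limit theorem for branching processes. It also applies unchanged to dependent immigration (Section 5).

Two ideas are borrowed. The first is the coding of a branching process with immigration by two random walks. This is the discrete Lamperti representation; see Caballero, Pérez Garmendia and Uribe Bravo [4, §1.1], who use it for limits of the uncentred process. The second is to deduce the limit of a random clock from stochastic boundedness, as in Pang, Talreja and Whitt [10]. It belongs to the time-change method of [5, Chapters 6 and 11].

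Ma himself remarks that (D2) gives convergence of the offspring sums and that the limiting noise is a time-changed Lévy process [9, Remark 2.1 and Theorem 3.2]. His proof does not use a time change.

## 2. Standard tools

We use the Lévy–Khintchine formula in the following form [11, Theorems 8.1, 25.3 and 25.17]. If $X$ is a Lévy process with no negative jumps and $\mathbf E|X(1)|<\infty$, then $\mathbf Ee^{-\lambda X(t)}=e^{t\psi(\lambda)}$ for $\lambda\ge0$, where
$$\psi(\lambda)=-\beta\lambda+\tfrac12v\lambda^2+I_\pi(\lambda) \tag{3}$$
for unique $\beta\in\mathbb R$, $v\ge0$ and admissible $\pi$. We call $\psi$ the *exponent* of $X$.

We also use three classical facts about weak convergence. Their short proofs are recalled in the Appendix.

**F1 (continuity theorem).** Let $X_n$ be real random variables with $\mathbf Ee^{-\lambda X_n}\to L(\lambda)<\infty$ for all $\lambda>0$, where $L(0+)=1$. Then $X_n$ converges in law to a real random variable with Laplace transform $L$.

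**F2 (Skorokhod; see [7, Theorem 16.14]).** For each $n$ let $S_n$ be a random walk with i.i.d. steps, started at $0$, and let $r_n\to\infty$ be integers. If $S_n(r_n)$ converges in law, then $S_n(\lfloor r_n\,\cdot\,\rfloor)$ converges in law in $D$ to a Lévy process.

**F3 (see [12, §§3–4]).** Let $x_n\to x$ in $D$.

1. Let $\alpha_n\in D$ be nonnegative and nondecreasing, and converge locally uniformly to a continuous $\alpha$ with $\alpha(0)=0$. If $\alpha$ is strictly increasing or identically zero, then $x_n\circ\alpha_n\to x\circ\alpha$ in $D$.
2. If $w_n\to w$ in $D$ and $x,w$ have no common jump time, then $x_n+w_n\to x+w$ in $D$.

## 3. The two random walks, and part (a)

**Lemma.** *For each $n$, let $\chi_{n,1},\chi_{n,2},\dots$ be i.i.d. nonnegative integer variables with generating function $f_n$ and mean $p_n$, where $\sup_np_n<\infty$. Let $c_n\to\infty$, and let $r_n\to\infty$ be integers. Suppose that $r_np_n(1-p_n)/c_n^2\to b\in\mathbb R$ and that*
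$$K_n(\lambda):=r_n\big[1-p_n\lambda/c_n-f_n(1-\lambda/c_n)\big]\to K(\lambda),\qquad\lambda\ge0,$$
*with $K$ continuous. Then the processes*
$$X_n(t)=\frac1{c_n}\sum_{i\le r_nt}(\chi_{n,i}-p_n)$$
*converge in law in $D$ to an integrable Lévy process with no negative jumps and with exponent $\psi(\lambda)=\frac12b\lambda^2-K(\lambda)$. With $\beta,v,\pi$ as in* (3),
$$K(\lambda)=\beta\lambda-\sigma\lambda^2-I_\pi(\lambda),\qquad\text{where }\ \sigma=\tfrac12(v-b)\ge0. \tag{4}$$

*Proof.* Since $f_n'\le p_n$ on $[0,1]$, each $K_n$ is nonincreasing, and $K_n(0)=0$. Hence $K\le0$ and, as $K$ is continuous, $K_n\to K$ locally uniformly.

Fix $\lambda>0$. Put $x_n=\lambda/c_n$ and $\lambda_n=c_n(1-e^{-x_n})$, so that $\lambda_n\to\lambda$. By the definition of $K_n$,
$$\mathbf Ee^{-x_n(\chi_{n,1}-p_n)}=e^{p_nx_n}f_n(e^{-x_n})=q_n(x_n)-e^{p_nx_n}\frac{K_n(\lambda_n)}{r_n},$$
where $q_n(x)=(1-p_n)e^{p_nx}+p_ne^{(p_n-1)x}$. We have $q_n(0)=1$, $q_n'(0)=0$ and
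$$q_n''(x)=p_n(1-p_n)\big[p_ne^{p_nx}+(1-p_n)e^{(p_n-1)x}\big].$$
The bracket tends to $1$ uniformly on $[0,x_n]$, so Taylor's formula gives $r_n(q_n(x_n)-1)\to\frac12b\lambda^2$. Therefore
$$\mathbf Ee^{-\lambda X_n(1)}=\Big(1+\frac{\psi(\lambda)+o(1)}{r_n}\Big)^{r_n}\to e^{\psi(\lambda)}.$$
By F1 and F2, $X_n\Rightarrow X$ in $D$, where $X$ is a Lévy process with $\mathbf Ee^{-\lambda X(1)}=e^{\psi(\lambda)}$.

The jumps of $X_n$ are at least $-p_n/c_n$, which tends to $0$. For each $\varepsilon>0$, the paths whose jumps are all at least $-\varepsilon$ form a closed subset of $D$. So $X$ has no negative jumps. Since $X_n(1)$ is centred,
$$\mathbf E|X_n(1)|=2\,\mathbf E[X_n(1)^-]\le2\,\mathbf Ee^{-X_n(1)}\to2e^{\psi(1)},$$
and Fatou's lemma gives $\mathbf E|X(1)|<\infty$.

Thus (3) applies and gives the formula for $K$ in (4). Finally, $I_\pi(\lambda)=o(\lambda^2)$ as $\lambda\to\infty$ by dominated convergence, so $\sigma=-\lim_{\lambda\to\infty}K(\lambda)/\lambda^2\ge0$. ∎

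Let $\xi_{n,1},\xi_{n,2},\dots$ be i.i.d. with generating function $g_n$, independent of the immigration variables. Define
$$U_n(t)=\frac1{c_n}\sum_{i\le n^2t}(\xi_{n,i}-m_n),\qquad V_n(t)=\frac1{c_n}\sum_{k\le nt}(\eta_n(k)-\omega_n).$$
The Lemma applies to $U_n$ with $r_n=n^2$, $K=G$ and $b=\lim(-m_na_n\,n/c_n^2)=-a\gamma_0$. It applies to $V_n$ with $r_n=n$, $K=H$ and $b=\omega(1-\omega)\gamma_0$. Now (4) proves part (a).

Since $U_n$ and $V_n$ are independent, we also obtain
$$(U_n,V_n)\Rightarrow(U,V)\quad\text{in }D\times D, \tag{5}$$
where $U$ and $V$ are independent Lévy processes with exponents
$$\psi_1(\lambda)=-\beta_1\lambda+\tfrac12v_1\lambda^2+I_\mu(\lambda),\qquad \psi_2(\lambda)=-\beta_2\lambda+\tfrac12v_2\lambda^2+I_\nu(\lambda).$$

## 4. Proof of part (b)

### Step 1. A pathwise identity

Number the individuals consecutively, generation after generation, and give individual $i$ exactly $\xi_{n,i}$ children. That is, put $C_n(k)=\sum_{j<k}y_n(j)$ and construct $y_n$ by
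$$y_n(0)=0,\qquad y_n(k)=\sum_{C_n(k-1)<i\le C_n(k)}\xi_{n,i}+\eta_n(k).$$
This does not change the law of $y_n$. Indeed, given the immigration variables, the event $\{y_n(1)=i_1,\dots,y_n(k)=i_k\}$ prescribes the sums of the offspring variables over disjoint nonrandom blocks of sizes $0,i_1,\dots,i_{k-1}$, exactly as it does in (1).

Subtract the recursion $\mathbf Ey_n(k)=m_n\mathbf Ey_n(k-1)+\omega_n$ and divide by $c_n$ to get
$$Z_n\big(\tfrac kn\big)-Z_n\big(\tfrac{k-1}n\big)=\frac{a_n}nZ_n\big(\tfrac{k-1}n\big)+\sum_{C_n(k-1)<i\le C_n(k)}\frac{\xi_{n,i}-m_n}{c_n}+\frac{\eta_n(k)-\omega_n}{c_n}.$$
Write $[t]_n=\lfloor nt\rfloor/n$ and define the clock
$$A_n(t)=\frac{C_n(\lfloor nt\rfloor)}{n^2}=\int_0^{[t]_n}\frac{Y_n(s)}n\,ds.$$
Summing over $k\le nt$ gives
$$Z_n(t)=a_n\int_0^{[t]_n}Z_n(s)\,ds+M_n(t),\qquad M_n:=U_n\circ A_n+V_n. \tag{6}$$

### Step 2. The clock is asymptotically deterministic

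By (D1) and (E1),
$$\frac{\mathbf EY_n(t)}n=\omega_n\int_0^{[t]_n}m_n^{\lfloor ns\rfloor}\,ds\to\phi(t)$$
locally uniformly. Hence $\mathbf EA_n(t)\to\Phi(t):=\int_0^t\phi(s)\,ds$ locally uniformly.

Fix $T>0$. Since $A_n$ is nondecreasing, Markov's inequality gives, for all $L,R>0$,
$$\mathbf P\big(\|M_n\|_T>R\big)\le\frac{\mathbf EA_n(T)}L+\mathbf P\big(\|U_n\|_L+\|V_n\|_T>R\big).$$
By (5), $\|U_n\|_L+\|V_n\|_T$ is bounded in probability for each fixed $L$. Choosing first $L$ and then $R$ large shows that $\|M_n\|_T$ is bounded in probability. Gronwall's inequality applied to (6) gives $\|Z_n\|_T\le e^{|a_n|T}\|M_n\|_T$. Thus
$$\|Z_n\|_T\ \text{ is bounded in probability.} \tag{7}$$
Since $Y_n-\mathbf EY_n=c_nZ_n$ and $c_n/n\to0$, it follows that
$$\|A_n-\mathbf EA_n\|_T\le T\,\frac{c_n}n\,\|Z_n\|_T\to0\quad\text{in probability.}$$
So $A_n\to\Phi$ locally uniformly in probability.

### Step 3. Passage to the limit

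As $\Phi$ is deterministic, $(U_n,V_n,A_n)\Rightarrow(U,V,\Phi)$. The function $\Phi$ is strictly increasing if $\omega>0$ and identically zero if $\omega=0$. The process $U\circ\Phi$ has no fixed jump time and is independent of $V$, so almost surely the two have no common jump time. By F3 and the continuous mapping theorem,
$$M_n\Rightarrow M:=U\circ\Phi+V\quad\text{in }D.$$

For $x\in D$, the linear equation $z(t)=x(t)+a\int_0^tz(s)\,ds$ has exactly one solution in $D$, namely
$$\Gamma x(t)=x(t)+a\int_0^te^{a(t-s)}x(s)\,ds.$$
The map $\Gamma:D\to D$ is continuous. Indeed, if $x_n\to x$ in $D$, then $x_n\to x$ almost everywhere and locally boundedly. So the integral terms converge locally uniformly to a continuous function, and F3(2) applies.

Identity (6) says that $Z_n=\Gamma(M_n+\Delta_n)$, where
$$\Delta_n(t)=a_n\int_0^{[t]_n}Z_n(s)\,ds-a\int_0^tZ_n(s)\,ds.$$
By (7), for every $T$,
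$$\|\Delta_n\|_T\le\big(T|a_n-a|+|a|/n\big)\|Z_n\|_T\to0\quad\text{in probability.}$$
Hence $M_n+\Delta_n\Rightarrow M$, and so $Z_n\Rightarrow\Gamma M$ in $D$.

### Step 4. The limit has the law given by (2)

Let $W(t)$ be the right side of (2) with the term $aZ(s)$ deleted. Then (2) reads $Z(t)=W(t)+a\int_0^tZ(s)\,ds$, so its unique solution is $Z=\Gamma W$.

All integrands in $W$ are deterministic, so $W$ has independent increments. The exponential formulas for Wiener and Poisson integrals give, for $s\le t$ and $\lambda\ge0$,
$$\begin{aligned}
\log\mathbf Ee^{-\lambda(W(t)-W(s))}
&=\int_s^t\Big[-\big(\beta_2+\beta_1\phi(r)\big)\lambda+\tfrac12\varrho(r)\lambda^2+I_\nu(\lambda)+\phi(r)I_\mu(\lambda)\Big]dr\\
&=\big(\Phi(t)-\Phi(s)\big)\psi_1(\lambda)+(t-s)\psi_2(\lambda).
\end{aligned}$$
The process $M=U\circ\Phi+V$ also starts at $0$ and has independent increments with these Laplace transforms. Hence $M$ and $W$ have the same law, and so do $\Gamma M$ and $Z=\Gamma W$. ∎

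## 5. Two by-products

Step 2 also gives the law of large numbers $\|Y_n/n-\phi\|_T\to0$ in probability. Ma derives this from a separate limit theorem [9, Theorem 2.1].

Steps 1–3 use only three properties of the immigration sequence: it is independent of the offspring variables, its terms have mean $\omega_n$, and $V_n$ converges in law. They therefore prove the following statement as well.

**Corollary.** *Assume* (C), (D1), (D2) *and* (E1). *In* (1), *let $(\eta_n(k))_{k\ge1}$ be any sequence of nonnegative integer variables with common mean $\omega_n$, independent of the offspring variables. If $V_n\Rightarrow V$ in $D$ for some process $V$, then $Z_n\Rightarrow\Gamma(U\circ\Phi+V)$ in $D$, where $U$ is a Lévy process with exponent $\psi_1$, independent of $V$.*

## Appendix. Proofs of the classical facts

Nothing here is new. The proofs are included to show how little the citations in Section 2 involve.

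**F1.** The variables $Q_n=e^{-X_n}$ satisfy $\limsup_n\mathbf EQ_n^\lambda<\infty$ for every $\lambda>0$. So they are tight, and by uniform integrability every subsequential limit $Q$ satisfies $\mathbf EQ^\lambda=L(\lambda)$. Letting $\lambda\downarrow0$ gives $\mathbf P(Q>0)=1$. Thus $-\log Q$ is a real random variable with Laplace transform $L$, and this determines its law. ∎

**F2.** We use Aldous's criterion ([1]; [7, Theorems 16.10 and 16.11]). It says that convergence of finite-dimensional distributions implies $X_n\Rightarrow X$ in $D$, provided that $X_n(\tau_n+\delta_n)-X_n(\tau_n)\to0$ in probability for all uniformly bounded stopping times $\tau_n$ of $X_n$ and all positive constants $\delta_n\to0$.

Put $X_n(t)=S_n(\lfloor r_nt\rfloor)$. The limit law of $S_n(r_n)$ is infinitely divisible, so it is the law of $X(1)$ for a Lévy process $X$. Taking logarithms of characteristic functions shows that $S_n(k_n)\Rightarrow X(t)$ whenever $k_n/r_n\to t\ge0$. By independence of increments, the finite-dimensional distributions converge. Given the past at time $\tau_n$, the increment $X_n(\tau_n+\delta_n)-X_n(\tau_n)$ is a sum of $\lfloor r_n\delta_n\rfloor$ or $\lfloor r_n\delta_n\rfloor+1$ fresh steps. It tends to $0$ in probability by the case $t=0$. ∎

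**F3.** With the convention $x(0-)=x(0)$, put
$$P_x(t)=\big\{(x(t-),x(t-)),\ (x(t-),x(t)),\ (x(t),x(t))\big\}.$$
The sequential description of the $J_1$ topology [5, Chapter 3, Proposition 6.5] can be stated as follows. We have $x_n\to x$ in $D$ if and only if, whenever $0\le s_n\le t_n$ and both tend to some $t\in[0,\infty)$, the distance from $(x_n(s_n),x_n(t_n))$ to $P_x(t)$ tends to $0$.

For (1), the points $\alpha_n(s_n)\le\alpha_n(t_n)$ both tend to $\alpha(t)$, and under either hypothesis on $\alpha$ we have $P_{x\circ\alpha}(t)=P_x(\alpha(t))$. For (2), at each $t$ one of the sets $P_x(t)$ and $P_w(t)$ is a single point, so $P_{x+w}(t)=P_x(t)+P_w(t)$. In both cases the criterion applies. ∎

## References

1. D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978), 335–340.
2. M. Barczy and D. Bezdány, Functional limit theorems for Galton–Watson processes with inhomogeneous immigration, arXiv:2609.18503 (2026).
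3. M. Barczy and D. Bezdány, Functional limit theorems for Galton–Watson processes with inhomogeneous immigration towards a deterministic limit function, arXiv:2610.39771 (2026).
4. M. E. Caballero, J. L. Pérez Garmendia and G. Uribe Bravo, A Lamperti-type representation of continuous-state branching processes with immigration, *Ann. Probab.* 41 (2013), 1585–1627.
5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
6. M. Ispány, G. Pap and M. C. A. van Zuijlen, Fluctuation limit of branching processes with immigration and estimation of the means, *Adv. Appl. Probab.* 37 (2005), 523–538.
7. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
8. Z. Li, Ornstein–Uhlenbeck type processes and branching processes with immigration, *J. Appl. Probab.* 37 (2000), 627–634.
9. C. Ma, A fluctuation limit theorem of branching processes with immigration and statistical applications, arXiv:0906.2586 (2009).
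10. G. Pang, R. Talreja and W. Whitt, Martingale proofs of many-server heavy-traffic limits for Markovian queues, *Probab. Surveys* 4 (2007), 193–267.
11. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
12. W. Whitt, Some useful functions for functional limit theorems, *Math. Oper. Res.* 5 (1980), 67–85.
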